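\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\tilde}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tm}{\tilde m}
\newcommand{\tc}{\tilde c}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Planar Baker-Akhiezer arrangements]{Planar Baker-Akhiezer arrangements: classification up to finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

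\begin{document}

\begin{abstract}
Feigin and Johnston conjectured that every arrangement of lines on the plane which admits the Chalykh-Veselov Baker-Akhiezer function is a dihedral arrangement with lines of multiplicity one added in an invariant way. We prove this with at most finitely many exceptions, up to the coverings $\vf\mapsto q\vf$. In particular, the conjecture holds as soon as one multiplicity exceeds an absolute constant. It also holds, without exceptions, unless multiplicities 1, 2 and at least 3 all occur. We show that the conjecture is equivalent to a non-divisibility property of Jacobi polynomials with half-integer parameters, and that this property fails at most finitely often when the parameters and the degrees all vary.
\end{abstract}

\maketitle

\section{Introduction}

Chalykh and Veselov found that quantum Calogero-Moser systems with integer couplings are governed by an elementary eigenfunction, the Baker-Akhiezer (BA) function \cite{CV}. Let $\A$ be a finite configuration of non-isotropic, pairwise non-collinear vectors $\alpha_j\in\CC^N$ with positive integer multiplicities $m_j$. A BA function for $\A$ has the form $P(\lambda,x)e^{(\lambda,x)}$, where $P$ is a polynomial with the highest term $\prod(\alpha_j,\lambda)^{m_j}(\alpha_j,x)^{m_j}$, and its normal derivatives of orders $1,3,\ldots,2m_j-1$ vanish on each hyperplane $(\alpha_j,x)=0$. The problem of listing the configurations which admit such a function, or {\it BA configurations}, goes back to \cite{CSV, CFV}. The conditions for existence involve only two-dimensional subsystems, so the planar case underlies all the others.

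On the plane we take $\alpha_j=(\cos\vf_j,\sin\vf_j)$ with $\vf_j\in\CC/\pi\Z$. We do not distinguish configurations which differ by a rotation, that is by a common complex shift of the $\vf_j$. Put
$$
|\A|=\sum_j m_j,\qquad \theta_\A=\prod_j\sin^{m_j}(\vf-\vf_j),\qquad
u_\A=\sum_j\frac{m_j(m_j+1)}{\sin^2(\vf-\vf_j)},\qquad L_\A=-\p_\vf^2+u_\A .
$$

\begin{theorem}\cite{CSV, CFV}\label{criterion}
A planar configuration admits the BA function if and only if for all $j$ and $1\le k\le m_j$
\begin{gather}
\sum_{i\ne j}m_i\cot^{2k-1}(\vf_j-\vf_i)=0,\tag{I}\label{I}\\
\sum_{i\ne j}m_i(m_i+1)\frac{\cot^{2k-1}(\vf_j-\vf_i)}{\sin^2(\vf_j-\vf_i)}=0.\tag{II}\label{II}
\end{gather}
\end{theorem}

Solutions of \eqref{II} alone are called {\it locus configurations}. By the work of Berest and Lutsenko they are the zero sets of trigonometric Wronskians \cite{B, BL, CFV}. This description does not tell which of them are real, or which satisfy \eqref{I}.

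The known planar BA configurations are as follows. For integers $m\ge1$, $\tm\ge0$ put $M=m+\tm$, $c=m+\frac12$, $\tc=\tm+\frac12$ and
$$
F_l(y)={}_2F_1(-l,l+M;c;y),\qquad \Psi_l(\vf)=\sin^m\vf\,\cos^{\tm}\vf\;F_l(\sin^2\vf).
$$
Then
\begin{equation}\label{PT}
L_{m,\tm}\Psi_l=(M+2l)^2\Psi_l,\qquad L_{m,\tm}=-\p_\vf^2+\frac{m(m-1)}{\sin^2\vf}+\frac{\tm(\tm-1)}{\cos^2\vf}.
\end{equation}
For $n\in\Z_{\ge0}$ the function $F_n$ is proportional to the Jacobi polynomial $P_n^{(c-1,\tc-1)}(1-2y)$. The zeros of $\Psi_n$, taken with their multiplicities, form a configuration $\A_{(m,\tm,1^{2n})}$. Let $T_q(\A)$ denote the preimage of $\A$ under $\vf\mapsto q\vf$, $q\in\Z_{\ge1}$. We call the configurations $T_q(\A_{(m,\tm,1^{2n})})$ {\it standard}. They include all the planar Coxeter configurations.

Muller constructed the standard configurations as real locus configurations and asked whether there are any others \cite{Muller}. Feigin and Johnston described them explicitly, proved that they admit the BA function, and conjectured that every planar BA configuration is standard \cite{FJ}. They established the conjecture when at most one multiplicity is bigger than 1. The case of equal multiplicities is contained in \cite{CSV}. Planar configurations were studied further in \cite{FHV, BZ, BC}, but we know of no later published progress on the conjecture itself. Our main result places no restriction on the multiplicities or on the number of lines.

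\begin{theorem}\label{main}
There is a finite set $\mathcal E$ of configurations such that every planar BA configuration is either standard or has the form $T_q(\B)$ with $\B\in\mathcal E$. In particular, a planar BA configuration is standard if one of its multiplicities exceeds a certain absolute constant.
\end{theorem}

The conjecture says that $\mathcal E$ can be taken empty, and we do not prove this. The next statement has no exceptions, and it covers both of the cases known before.

\begin{theorem}\label{three}
A non-standard planar BA configuration contains lines of multiplicity $1$, of multiplicity $2$ and of multiplicity at least $3$. Thus the conjecture holds whenever the multiplicities take at most two values.
\end{theorem}

Both theorems hold for real locus configurations too (see Proposition \ref{real}), so they apply to Muller's question. The problem turns out to be an arithmetic one.

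\begin{definition}\label{exc}
Let $m,\tm,n$ be integers with $m\ge2$, $m>\tm\ge0$, $n\ge1$. Let $l>n$ be an integer; if $\tm=0$ we also allow $l\in\Z+\frac12$. The quadruple $(m,\tm,n,l)$ is {\it exceptional} if every zero of $F_n$ is a zero of $F_l$.
\end{definition}

For integer $l$ this means that $P_n^{(m-1/2,\tm-1/2)}$ divides $P_l^{(m-1/2,\tm-1/2)}$. In the remaining case $F_l$ is a polynomial times $\sqrt{1-y}$. We show that the conjecture is equivalent to the absence of exceptional quadruples, and we derive Theorem \ref{main} from the following result.

\begin{theorem}\label{finite}
There are only finitely many exceptional quadruples.
\end{theorem}

This is related to Stieltjes' problem on common zeros of Legendre polynomials, recently solved by Deng \cite{Deng}. As in that paper, we use $p$-adically the fact that a common zero of two eigenfunctions is a triple zero of their Wronskian. For $n=1$ we compare the real and the $p$-adic sizes of the derivative at a zero. This comparison is the basis of Deng's proof of the irreducibility of Legendre polynomials and of its extension to Jacobi polynomials by Nguyen-Dang; see \cite{ND} for both. Their irreducibility theorems do not cover two half-integer parameters, a case which contains the reducible Chebyshev polynomials. The main additional difficulty here is that we need uniformity in all four variables.

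The paper is organized as follows. In Section \ref{lower} we show that lowering all multiplicities by one preserves the BA property. This gives the reduction to exceptional quadruples and Theorem \ref{three}. Section \ref{prelim} contains asymptotic and $p$-adic restrictions on exceptional quadruples, which settle the case $n\ge2$ in Section \ref{nbig}. The case $n=1$ occupies Sections \ref{none} and \ref{count}.

\section{Lowering the multiplicities}\label{lower}

Put $t=\vf-\vf_j$. We call a function holomorphic at $\vf_j$ {\it quasi-even} if its Taylor series has no terms $t,t^3,\ldots,t^{2m_j-1}$. Conditions \eqref{I} say that $t^{-m_j}\theta_\A$ is quasi-even at each $\vf_j$. Conditions \eqref{II} say the same about $u_\A-m_j(m_j+1)t^{-2}$. By \cite{DG}, conditions \eqref{II} hold if and only if all eigenfunctions $\psi$ of $L_\A$, for all eigenvalues, are meromorphic. In that case $t^{m_j}\psi$ is quasi-even, and $\psi$ has either a pole of order $m_j$ or a zero of order $m_j+1$ at $\vf_j$. For a given eigenvalue, an eigenfunction of the second kind is unique up to a factor. In particular,
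\begin{equation}\label{test}
\text{a locus configuration is BA if $\theta_\A^{-1}$ is an eigenfunction of $L_\A$.}
\end{equation}

Let $\A^-$ be obtained from $\A$ by decreasing each multiplicity by 1 and deleting the lines of multiplicity 0.

\begin{lemma}\label{factor}
Suppose that $\A$ satisfies \eqref{I} with $k=1$ for all $j$. Then $\A$ is real after a rotation. With $\omega=\theta_\A'/\theta_\A$ one has
$$
L_\A-|\A|^2=-(\p-\omega)(\p+\omega),\qquad L_{\A^-}-|\A|^2=-(\p+\omega)(\p-\omega).
$$
In particular, $L_{\A^-}\theta_\A=|\A|^2\theta_\A$.
\end{lemma}
\begin{proof}
Choose $j$ with the largest $\Im\vf_j$. Then $\Im\cot(\vf_j-\vf_i)\le0$, with equality only if $\Im\vf_i=\Im\vf_j$. So all the imaginary parts agree. Next, $\omega=m_j/t+O(t)$ at $\vf_j$. Hence $\omega^2-\omega'-u_\A$ and $\omega^2+\omega'-u_{\A^-}$ are entire periodic functions. They tend to $-|\A|^2$ as $\vf\to\pm i\infty$, so they are equal to this constant.
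\end{proof}

We need the following converse as a tool.

\begin{proposition}\label{real}
A real planar locus configuration $\A$ admits the BA function.
\end{proposition}
\begin{proof}
By \cite{B, BL, CFV} there are integers $0<k_1<\ldots<k_r$ and functions $\chi_s=\cos(k_s\vf+\vartheta_s)$, $\vartheta_s\in\CC$, such that $u_\A=-2(\log W[\chi_1,\ldots,\chi_r])''$. Let $\mathcal D$ be the monic differential operator of order $r$ which annihilates all the $\chi_s$. It is Fuchsian with $\pi$-periodic coefficients, and $\psi_k=\mathcal De^{ik\vf}$ satisfies $L_\A\psi_k=k^2\psi_k$. We have
$$
e^{-ik\vf}\psi_k\to i^r\prod_s(k\pm k_s)\quad(\vf\to\pm i\infty),\qquad
\psi_k'\psi_{-k}-\psi_k\psi_{-k}'=2ik\prod_s(k^2-k_s^2).
$$
Since $\A$ is real, $\overline{\psi_k(\bar\vf)}=\psi_{-k}(\vf)$ for real $k$. Indeed, for $k\notin\Z$ the two sides have the same Floquet multiplier and the same asymptotics, and the general case follows by continuity.

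Let $k>k_r$. By its periodicity and growth, the entire function $\theta_\A\psi_k$ has the form
$$
\theta_\A\psi_k=C(k)\,e^{ik\vf}\prod_{s=1}^{|\A|}\sin(\vf-\zeta_s(k)).
$$
No $\zeta_s(k)$ is real, since $\psi_k$ and $\psi_{-k}$ would both vanish there. As $k\to\infty$, the function $(ik)^{-r}e^{-ik\vf_j}\psi_k(\vf_j+t/k)$ converges locally uniformly in $t\ne0$. The limit has the form $e^{it}(1+c_1t^{-1}+\ldots+c_rt^{-r})$ and solves $-\psi''+m_j(m_j+1)t^{-2}\psi=\psi$. So it is a multiple of $\sqrt t\,K_{m_j+1/2}(-it)$, which has $m_j$ zeros, all in the lower half-plane \cite[\S15.7]{Watson}. By Hurwitz's theorem all the $\zeta_s(k)$ lie in the lower half-plane for large $k$, and hence for all $k>k_r$.

It follows that the argument of $\theta_\A\psi_k$ changes by $\pi(k-|\A|)$ on $[0,\pi]$. Its derivative is $k\prod(k^2-k_s^2)|\psi_k|^{-2}$, so this change is positive. Letting $k\to k_r$ we get $k_r\ge|\A|$. The non-zero functions $\psi_{\pm k_r}$ are proportional, so $\psi_{k_r}=O(e^{-k_r|\Im\vf|})$ at both infinities. Therefore $\theta_\A\psi_{k_r}$ is constant, and \eqref{test} applies.
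\end{proof}

\begin{corollary}\label{lowering}
If $\A$ is a BA configuration, then $\A^-$ is either empty or a BA configuration.
\end{corollary}
\begin{proof}
By Lemma \ref{factor}, $\A^-$ is real, and $\p+\omega$ maps the eigenfunctions of $L_\A$ onto those of $L_{\A^-}$ for all eigenvalues but one. The absence of logarithms is a polynomial condition on the eigenvalue. So $\A^-$ is a locus configuration.
\end{proof}

\begin{theorem}\label{reduction}
Let $\A$ be a non-standard BA configuration. Then $\A^-$ is not a Coxeter configuration, and $\A=T_q(\B)$, where $\B$ is a BA configuration with $|\B|=m+\tm+2l$ for some exceptional quadruple $(m,\tm,n,l)$. Conversely, every exceptional quadruple gives a non-standard BA configuration.
\end{theorem}
\begin{proof}
Put $\A_0=\A$, $\A_{s+1}=\A_s^-$, and write $\theta_s$, $L_s$ for $\theta_{\A_s}$, $L_{\A_s}$. By Lemma \ref{factor} and Corollary \ref{lowering}, $\theta_s$ is an eigenfunction of $L_{s+1}$. For the last non-empty $\A_s$ this means that its lines are equally spaced. Let $r\ge1$ be the least index for which $\A_r$ is a Coxeter configuration. After a rotation $\theta_r$ is proportional to $\sin^{m-1}q\vf\,\cos^{m'}q\vf$ with $0\le m'<m-1$; equal multiplicities correspond to $m'=0$.

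Let $s<r$ and suppose that $\A_{s+1}$ is invariant under $\vf\mapsto-\vf$ and $\vf\mapsto\vf+\pi/q$. Then $\theta_s(\vf)$, $\theta_s(-\vf)$ and $\theta_s(\vf+\pi/q)$ are eigenfunctions of $L_{s+1}$ with the same eigenvalue which are holomorphic at 0. So they are proportional. By induction $\A$ is invariant, and $\A=T_q(\B)$. The quasi-evenness conditions are unchanged by rescaling $\vf$, so $\B$ is BA. We may therefore assume that $q=1$.

Let $\tm<m$ be the multiplicity of $\pi/2$ in $\A_{r-1}$. Then $L_r=L_{m,\tm}$. By symmetry $|\A_{r-1}|=M+2n$ with $n\in\Z_{\ge0}$, and $\theta_{r-1}$ is proportional to $\Psi_n$. Thus $\A_{r-1}$ is standard, and $r\ge2$. Also $n\ge1$, since $\A_{r-1}$ is not a Coxeter configuration.

Put $\Phi_1=\theta_0$ and $\Phi_{s+1}=(\theta_s\Phi_s)'/\theta_s$ for $1\le s<r$. By induction $\Phi_s$ is an entire eigenfunction of $L_s$ with the eigenvalue $|\A|^2$. Indeed, at a point of multiplicity $m_j$ in $\A_s$ such a function vanishes to order $m_j+1$, and so $\Phi_{s+1}$ vanishes there to order exactly $m_j$. Hence $\Phi_r$ is proportional to $\Psi_l$, where $M+2l=|\A|$, and it vanishes at all zeros of $\Psi_n$. Finally, $\Phi_r(\pi-\vf)=(-1)^{|\A|+m}\Phi_r(\vf)$. If $\tm\ge1$, then $\Phi_r$ has order $\tm$ at $\pi/2$, which forces $l\in\Z$. So the quadruple is exceptional.

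Conversely, take an exceptional quadruple and put $\mathcal C=\A_{(m,\tm,1^{2n})}$. Then $\Phi=\Psi_n(\Psi_l/\Psi_n)'$ is an even or odd trigonometric polynomial with $\Phi(\vf+\pi)=\pm\Phi(\vf)$, and it is an eigenfunction of $L_{\mathcal C}$. Hence it is proportional to $\theta_\A$ for a configuration with $\A^-=\mathcal C$. The operator $L_\A=L_{\mathcal C}-2(\log\Phi)''$ is a Darboux transform of $L_{\mathcal C}$. Its eigenfunctions are therefore meromorphic, and they include $\Phi^{-1}$. By \eqref{test}, $\A$ is BA. Lowering a standard configuration gives a Coxeter one. But $\mathcal C$ is not of this kind, as it has at least three lines and only one of multiplicity $m$.
\end{proof}

A real solution of \eqref{I} is determined by its cyclic sequence of multiplicities \cite[Section 2]{FJ}. So there are finitely many BA configurations $\B$ with a given $|\B|$. {\it Thus Theorem \ref{main} follows from Theorems \ref{reduction} and \ref{finite}.}

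\begin{proof}[Proof of Theorem \ref{three}]
We claim that a BA configuration $\A$ without lines of multiplicity 1 is a Coxeter configuration. Subtract the equations \eqref{I} with $k=1$ for $\A^-$ from those for $\A$. We see that the $N$ lines of $\A$, taken with multiplicities 1, satisfy these equations. By Lemma \ref{factor} they are equally spaced. Since
$$
\sum_{s=1}^{N-1}e^{2\pi irs/N}\cot\frac{\pi s}N=i(N-2r),\qquad 0<r<N,
$$
the equations \eqref{I} with $k=1$ now force the multiplicities to be constant or alternating. This proves the claim.

If $\A$ is non-standard, then neither $\A$ nor $\A^-$ is a Coxeter configuration. So $\A$ has lines of multiplicities 1 and 2. The multiplicities of $\A^-$ are not all equal to 1, so $\A$ also has a multiplicity at least 3.
\end{proof}

\section{Exceptional quadruples: preliminary results}\label{prelim}

From now on $(m,\tm,n,l)$ is an exceptional quadruple, and $\kappa=M+2l$. The letter $p$ denotes a prime and $v_p$ its valuation. Implied constants are absolute unless stated otherwise. Note that the zero of $F_1$ is $c/(c+\tc)$.

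\begin{lemma}\label{asymp}
\begin{enumerate}[\rm(i)]
\item For fixed $m,\tm,n$ there are finitely many values of $l$.
\item If $n=1$ and $m=3\tm+1$, then $\kappa=O(m^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply to $e^{i\kappa\vf}$ the operators $\p-\omega$ of Lemma \ref{factor} along the chain of Coxeter configurations leading to $L_{m,\tm}$. We get an eigenfunction $\psi=e^{i\kappa\vf}J(\kappa,e^{2i\vf})$ of $L_{m,\tm}$, where $J\in\Q(k,z)$ and $J(k,0)=1$. On $\R$ the real part of $\psi$ is even and the imaginary part is odd. So one of them is a multiple of $\Psi_l$. Let $\vf_0\in(0,\pi/2)$ be a zero of $\Psi_n$, and put $z_0=e^{2i\vf_0}$, $J_0=J(\kappa,z_0)$. It follows that
\begin{equation}\label{phase}
z_0^\kappa J_0^2\in\R .
\end{equation}
The potential in \eqref{PT} is $U'$, where $U=\tm(\tm-1)\tan\vf-m(m-1)\cot\vf$. On the ray $\vf=\vf_0+is$ the factor $J$ satisfies
$$
J(s)=1-\int_s^\infty\frac{1-e^{-2\kappa(t-s)}}{2\kappa}\,U'(\vf_0+it)J(t)\,dt .
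$$
Since $U(i\infty)$ is purely imaginary, iteration gives for $\kappa\ge m^2$
\begin{equation}\label{jost}
J_0=1+O(m^2/\kappa),\qquad \Im J_0=-\frac{U(\vf_0)}{2\kappa}+O(m^4/\kappa^2),
\end{equation}
with constants depending on $\vf_0$ only.

(i) Suppose that there are infinitely many $\kappa$. By \eqref{phase}, $z_0^{2\kappa}$ is the value at $\kappa$ of a fixed rational function with algebraic coefficients, so its logarithmic height is $O(\log\kappa)$. Hence $z_0$ has height zero and is a root of unity. Then $\arg J_0$ takes finitely many values, and \eqref{jost} gives $U(\vf_0)=0$. As $U$ is strictly increasing, $n=1$ and $\tan^2\vf_0=c/\tc$. So $m(m-1)/c=\tm(\tm-1)/\tc$, which is false.

(ii) Here $\vf_0=\pi/3$, so $\arg J_0\in\frac\pi6\Z$, while $U(\vf_0)=-2\sqrt3\,\tm(\tm+1)$ with $\tm\ge1$. This contradicts \eqref{jost} if $\kappa/m^2$ is large.
\end{proof}

Put $\lambda_j=j(j+M)$ and
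$$
F=F_n=\sum_jf_jy^j,\qquad H=\frac{F_l-F_n}{\lambda_n-\lambda_l}=\sum_jh_jy^j .
$$
Then $f_0=1$, $h_0=0$ and
\begin{equation}\label{rec}
(j+1)(c+j)f_{j+1}=(\lambda_j-\lambda_n)f_j,\qquad (j+1)(c+j)h_{j+1}=(\lambda_j-\lambda_l)h_j+f_j .
\end{equation}
At a zero of $F_n$ the hypergeometric equations give $F_l''/F_l'=F_n''/F_n'$. So the derivative of $F_l/F_n$ vanishes there (cf. \cite[Section 4]{Deng}). Therefore
\begin{equation}\label{triple}
H=FR,\qquad R'=FS,\qquad R(0)=0,\quad S(0)=1/c,
\end{equation}
where $R,S\in\Q[y,(1-y)^{\pm1/2}]$.

Fix an odd prime $p$ and write $v=v_p$. For a series $G=\sum g_jy^j$ with $p$-adically bounded coefficients and $\nu>0$ let
$$
\gamma_G(\nu)=\max_j\,(-v(g_j)-j\nu)
$$
be its logarithmic Gauss norm. We call the largest $j$ which attains the maximum the {\it dominant index}. It does not increase with $\nu$. Both $\gamma_G$ and the dominant index are additive in products. From \eqref{triple} we get
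\begin{equation}\label{gauss}
\gamma_H(\nu)-\gamma_F(\nu)=\gamma_R(\nu)\ge\gamma_{yR'}(\nu)\ge\gamma_F(\nu)-\nu .
\end{equation}

\begin{lemma}\label{growth}
Suppose that $v(t+1)\le d$ and $v(c+t)\le d$ for $j\le t<N$. Then
$$
v(f_N)\ge v(f_j)-2d,\qquad v(h_N)\ge\min(v(h_j),v(f_j))-6d .
$$
\end{lemma}
\begin{proof}
A product of $s$ consecutive $p$-adic integers has valuation at least $v(s!)$. It has valuation at most $v(s!)+d$ if each factor has valuation at most $d$. Since $\lambda_t-\lambda_l=(t-l)(t+l+M)$, a product of consecutive ratios $\frac{\lambda_t-\lambda_l}{(t+1)(c+t)}$ has valuation at least $-2d$, and the same holds with $n$ in place of $l$. By \eqref{rec}, $h_N$ is a sum of terms each of which is $h_j$ or $f_j$ times at most two such products and at most one factor $\frac1{(t+1)(c+t)}$.
\end{proof}

Taking $j=0$ we obtain for all $N$
\begin{equation}\label{crude}
v(h_N)\ge-6\log_p(2m+2N).
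\end{equation}

\begin{proposition}\label{denom}
Let $Z$ be the least common denominator of the coefficients of $F_n$. If $n\le m$, then
$$
\log Z=O\Big(n+\frac{n\log(3m/n)}{\log\log3m}\Big).
$$
\end{proposition}
\begin{proof}
The number $Z$ is odd. Let $e=v_p(Z)\ge1$ and $\nu=e/3n$, so that $\gamma_F(\nu)\ge2e/3$. Let $N\ge1$ be the dominant index of $H$ at $\nu$, and put $d=\lfloor\log_pN\rfloor$. We claim that
\begin{equation}\label{e18}
e\le18d .
\end{equation}
Choose $i$ with $0\le i<N$ for which $v(c+i)$ is maximal. Then $v(c+t)\le v(t-i)\le d$ for all other $t<N$. By Lemma \ref{growth}, $v(f_j)\ge-2d$ for $j\le i$, and
\begin{equation}\label{upperH}
\gamma_H(\nu)\le-\min(v(h_{i+1}),v(f_{i+1}))-(i+1)\nu+6d .
\end{equation}
If the minimum is $v(f_{i+1})$, then $\gamma_H(\nu)\le\gamma_F(\nu)+6d$, and \eqref{gauss} gives \eqref{e18}.

Let the minimum be $v(h_{i+1})$. We may assume that $\gamma_F(\nu)>2d$. Let $\nu'>\nu$ be the least number with $\gamma_F(\nu')=2d$, and put $\Delta G=\gamma_G(\nu)-\gamma_G(\nu')\ge0$. On $(\nu,\nu')$ the dominant index of $F$ exceeds $i$. Together with \eqref{upperH} this gives
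$$
\Delta H\le(i+1)(\nu'-\nu)+6d\le\Delta F+6d,
$$
that is $\Delta R\le6d$. The dominant index of $R$ at $\nu'$ lies in $[1,N]$, so $\gamma_R(\nu')\le\gamma_{yR'}(\nu')+d$. Hence $\Delta R\ge\Delta(yR')-d\ge\Delta F-d$. Thus $\gamma_F(\nu)\le9d$, and \eqref{e18} is proved.

It follows that $p\le N$ and $p^e\le N^{18}$. By \eqref{gauss} we have $\gamma_H(\nu)\ge0$, so \eqref{crude} gives $N\log p\le18n\log(2m+2N)$. Therefore $N\log p=O(V)$, where $V=n\log3m$. So $Z$ has $O(V/\log^2V)$ prime factors, and each contributes $O(\log V)$ to $\log Z$. The resulting bound $O(V/\log V)$ implies the statement.
\end{proof}

For large primes there is a sharper result. Consider the $2m-1$ numbers
\begin{equation}\label{list}
2n+2i\quad(1\le i<M),\qquad 2n+2i+1\quad(\tm\le i<m).
\end{equation}

\begin{proposition}\label{large}
None of the numbers \eqref{list} has a prime factor $p\ge\max(13,2m+1)$.
\end{proposition}
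\begin{proof}
Suppose that $p$ is such a factor. Then $M+2n\equiv\pm k\pmod p$, where either $0\le k<M$ and $k-M$ is even, or $0\le k<m-\tm$ and $k-M$ is odd. Put $j=\frac{p+1}2-m$, so that $c+j-1=p/2$. For $0\le t<j$ the number $M+2t$ lies in $[M,p-1-m+\tm]$ and has the parity of $M$. So it differs from $k$ and from $p-k$, and $4(\lambda_t-\lambda_n)=(M+2t)^2-(M+2n)^2$ is prime to $p$. Hence $v(f_j)=-1$. For $\nu=2/p$ the inequality \eqref{gauss} gives
$$
\gamma_H(\nu)\ge2(1-j\nu)-\nu>1-j\nu>0,
$$
because $2j+2=p+3-2m<p$.

On the other hand, if $2m+2N\le p^2$, then
$$
-v(h_N)\le v(N!\,(c)_N)=\Big\lfloor\frac Np\Big\rfloor+\Big\lfloor\frac{N-j}p\Big\rfloor+1\le N\nu+1-j\nu .
$$
If $s=2m+2N>p^2$, then $-v(h_N)\le6\log_ps\le s/p-1\le N\nu$ by \eqref{crude}. So $\gamma_H(\nu)\le1-j\nu$, a contradiction.
\end{proof}

\section{Exceptional quadruples with $n\ge2$}\label{nbig}

\begin{theorem}\label{thm-nbig}
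There are finitely many exceptional quadruples with $n\ge2$.
\end{theorem}
\begin{proof}
Consider an infinite sequence of distinct quadruples. By Lemma \ref{asymp}, $m+n\to\infty$. We pass to subsequences freely.

Suppose that $m/n\to\infty$. By \cite[(6.71.5)]{Szego} the discriminant of $P_n^{(c-1,\tc-1)}(1-2y)=\frac{(c)_n}{n!}F_n(y)$ equals
$$
\prod_{j=1}^nj^{\,j-2n+2}(j+c-1)^{j-1}(j+\tc-1)^{j-1}(n+j+M-1)^{n-j}.
$$
Its logarithm is at most $\frac32n(n-1)\log\frac mn+O(n^2)$. The discriminant of $ZF_n$ is a non-zero integer, and $(c)_n/n!\ge(m/n)^n$. The discriminant is homogeneous of degree $2n-2>0$ in the coefficients, so
$$
\log Z\ge\frac n4\log\frac mn-O(n).
$$
This contradicts Proposition \ref{denom}.

Thus $m/n$ is bounded and $n\to\infty$. We find a prime forbidden by Proposition \ref{large}. If $m$ is bounded, it exists because the largest prime factor of a product of two non-proportional linear polynomials in $n$ tends to infinity \cite{Polya}. So let $m\to\infty$.

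If $n/m\to\infty$ we argue as in \cite{Erdos}. Every prime power dividing $\binom{n+M-1}{M-1}$ is less than $n+M$. If all its prime factors were at most $2m$, we would get
$$
(M-1)\log(n/M)\le\pi(2m)\log(n+M)=O(m)+o(m\log(n/m)),
$$
which is false.

If $n/m$ is bounded, consider the intervals
$$
(\max(2m,n),\,n+M),\qquad(\max(2m,2n+2\tm),\,2n+2m).
$$
Any prime in either of them divides one of the numbers \eqref{list}. If $m-\tm\le n/2$, the first has length at least $\min(n/2,m)$. Otherwise the second has length at least $n$. The prime number theorem provides the required prime.
\end{proof}

\section{The case $n=1$: the derivative at the common zero}\label{none}

In this section and the next we assume that there is an infinite sequence of distinct exceptional quadruples with $n=1$. All limits refer to this sequence, and we again pass to subsequences freely. Write
$$
2c=Ag,\qquad 2\tc=Bg,\qquad D=A+B,
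$$
where $A>B$ are coprime odd integers. The common zero is $y_0=A/D$.

By Lemma \ref{asymp}, $m\to\infty$. Proposition \ref{denom} applies with $Z=A$ and gives
\begin{equation}\label{Asmall}
A=m^{o(1)} .
\end{equation}
So $g=m^{1-o(1)}$. In particular $\tm\ge1$, and $l$ is an integer. Put
$$
a=l+c-1,\qquad b=l+\tc-1,\qquad l'=a+b-l,\qquad E(w)=(1+Bw)^a(1-Aw)^b=\sum_jX_jw^j .
$$
Note that $a+b+1=\kappa$. The Jacobi polynomial $P(y)=\frac{(c)_l}{l!}F_l(y)$ is the coefficient of $w^l$ in $(1+(1-y)w)^a(1-yw)^b$. Hence $X_l=0$.

We have $l\to\infty$. Indeed, for fixed $l$ the expression $2^ll!X_l$ is a polynomial in $g$ with integer coefficients bounded by a fixed power of $A$. It is not the zero polynomial: at the value of $g$ for which $b=0$ we have $a<0$ and $X_l=B^l\binom al\ne0$. So $g$ would be bounded by a power of $A$, contrary to \eqref{Asmall}.

We are going to estimate in two ways the non-zero number
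\begin{equation}\label{Lambda}
\Lambda=AB(l'+1)X_{l-1}=-D^{l+1}y_0(1-y_0)P'(y_0)\in\Z[\tfrac12].
\end{equation}
The second equality holds because $\p_y$ acts on the generating function of $P$ as $-w(a+b-w\p_w)$. Put
$$
\alpha=c/l,\qquad\beta=\tc/l,\qquad\mu=\alpha+\beta .
$$

\begin{lemma}\label{lowerbound}
One has
\begin{equation}\label{christoffel}
\Lambda^2\ge AB\,D^{2l}\frac{(c)_l(\tc)_l}{l!\,(M+1)_{l-1}} .
\end{equation}
For large $l$ it follows that
\begin{equation}\label{size}
|\Lambda|^{2/l}\ge D^2\Big(1+\frac{2.7\,\alpha\beta}{\mu+1/2}\Big)\ge AB(\mu+2).
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{christoffel} says that the Gauss-Jacobi quadrature weight at $y_0$ \cite[(15.3.1)]{Szego} does not exceed the total mass; cf. \cite[Section 2.1]{ND}. Its right-hand side equals
$$
D^{2l}\cdot AB\frac{c\tc}{M+1}\cdot\frac{M+l}l\prod_{i=1}^{l-1}(1+x_i)\ \ge\ D^{2l}\prod_{i=1}^l(1+x_i),\qquad x_i=\frac{c\tc}{i(M+1+i)} .
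$$
The geometric mean of the $1+x_i$ is at least 1 plus that of the $x_i$. For large $l$ the latter is at least $2.7\alpha\beta/(\mu+\frac12)$, by Stirling's formula and the inequality of the means. The last inequality in \eqref{size} follows from $D^2\ge4AB$, $D^2\alpha\beta=AB\mu^2$ and $\mu^2/(\mu+\frac12)\ge\mu-\frac12$.
\end{proof}

Let $T=\sum_{j<l}X_jw^j$. Since $X_l=0$, we have $T\equiv E\bmod w^{l+1}$. Therefore
\begin{equation}\label{ode}
(1+Bw)(1-Aw)\,E\,(T/E)'=\Lambda w^l .
\end{equation}
Indeed, the left-hand side is a polynomial of degree at most $l$ which is divisible by $w^l$, and its top coefficient is $\Lambda$.

\begin{lemma}\label{valuations}
\begin{enumerate}[\rm(i)]
\item $p^{v_p(\Lambda)}\le2\kappa$ for every $p$. If $4\nmid D$, then $v_2(\Lambda)\le-v_2(l!)$.
\item Let $p>2l$ and $e=v_p(\Lambda)\ge1$. Then $a\equiv r$, $b\equiv s\pmod{p^e}$ for some integers $r,s\ge0$ with $r+s<l$.
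\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\nmid2BD$ and $\zeta=1+Bw$. Up to a constant factor $E=\zeta^aW$, where $W=(1-A\zeta/D)^b$ is a unit of $\Z_p[[\zeta]]$. Write $T/W=\sum t_j\zeta^j$. Then \eqref{ode} gives $(j-a)t_j\in\Lambda\Z_p$. Since $\deg T<l$ and $T(0)=1$, some $t_j$ with $j<l$ is a unit. This proves the first of the inequalities
\begin{equation}\label{threebounds}
v_p(\Lambda)\le\max_{0\le j<l}v_p(a-j),\quad v_p(\Lambda)\le\max_{0\le j<l}v_p(b-j),\quad v_p(\Lambda)\le\max_{0\le j<l}v_p(a+b-j).
\end{equation}
The second holds for $p\nmid2AD$, by the expansion in $1-Aw$. The third holds for $p\nmid2AB$, by the expansion in $\zeta=1/w$ with $W=(1+\zeta/B)^a(1-\zeta/A)^b$. It also holds for $p=2$ if $4\mid D$, because then $(1-\zeta/A)/(1+\zeta/B)\in1+4\zeta\Z_2[[\zeta]]$, so that $W$ is again a unit. As $A,B,D$ are pairwise coprime, this proves (i) except when $p=2$ and $4\nmid D$.

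In that case we use the second solution $y^{1-c}(1-y)^{1-\tc}\widehat F(y)$ of the hypergeometric equation for $F_l$, where $\widehat F={}_2F_1(-l',l+1;2-c;y)$. The Wronskian of the two solutions gives $y_0(1-y_0)F_l'(y_0)\widehat F(y_0)=c-1$. Since $2y_0\in\Z_2$, we have $\widehat F(y_0)\in\Z_2$. Also $v_2((c)_l)=-l$. Now \eqref{Lambda} gives $v_2(\Lambda)\le-v_2(l!)$.

Part (ii) follows from \eqref{threebounds} once we know that a prime $p>2l$ does not divide $ABD$. If $p\mid D$, then $X_l\equiv B^l\binom{2l-2}l\not\equiv0\pmod p$. If $p\mid A$, then
$$
F_l(y_0)=\Big(1-\frac{\lambda_l}{\lambda_1}\Big)\Big(1-\lambda_l\sum_{j=2}^l\frac{y_0^{j-1}}{j!\,(c+1)_{j-1}}\prod_{i=2}^{j-1}(\lambda_i-\lambda_l)\Big)\ne0,
$$
as the second factor is 1 modulo $p$. The case $p\mid B$ is symmetric under $y\mapsto1-y$.
\end{proof}

To bound $\mu$ we construct a number which is much smaller than $\Lambda$ when $\mu$ is large, but which is divisible by all its large prime factors. The construction uses the osculating conic of the curve $x_1^Ax_2^B=x_3^D$ at the point $(1:1:1)$.

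\begin{proposition}\label{conic}
One has $\mu\le A^{O(1)}$. Consequently $A=l^{o(1)}$ and $\kappa=l^{1+o(1)}$.
\end{proposition}
\begin{proof}
We may assume that $\mu\ge1$. Put $t_1=B+D$, $t_2=-A-D$, $t_3=A-B$. These numbers are non-zero and have zero sum, so they are the roots of a polynomial $t^3+\varepsilon t-\varepsilon'$ with $\varepsilon'\ne0$. Define
$$
Q_i=1+2t_iw+(2t_i^2+\varepsilon)w^2,\qquad G=Q_1^a\,Q_2^b\,Q_3^{\,l-1-a-b}=\sum_jG_jw^j .
$$
Then $4^jG_j\in\Z$. A direct expansion gives
$$
\log Q_i=2t_iw+\varepsilon w^2-\tfrac23(\varepsilon t_i+2\varepsilon')w^3+(2\varepsilon't_i-\tfrac12\varepsilon^2)w^4+O(w^5).
$$
Since $At_1+Bt_2=Dt_3$, the function $\log(Q_1^AQ_2^BQ_3^{-D})$ vanishes to order at least 5 at $w=0$. It is $O(A)$ on a disc $|w|\le(CA)^{-1}$ with an absolute constant $C$. Now
$$
G=(Q_1^AQ_2^BQ_3^{-D})^{g/2}(Q_1Q_2/Q_3)^{l-1},\qquad Ag\le2l\mu .
$$
By the Schwarz lemma $\log G=O(l)$ on the circle $|w|=(CA)^{-1}\mu^{-1/5}$. Hence
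\begin{equation}\label{Gsize}
\log|G_j|\le(\tfrac25l+1)\log\mu+O(l\log A),\qquad 2l\le j\le2l+5 .
\end{equation}

One of these six coefficients is non-zero. Indeed, $Q_1Q_2Q_3G'/G$ is a polynomial of degree at most 5, so each $G_j$ with $j\ge1$ is a linear combination of the six preceding ones. If six consecutive coefficients vanished, $G$ would be a polynomial and $Q_1Q_2$ a square. But $Q_1\ne Q_2$, and $Q_i$ has the non-zero discriminant $-4\varepsilon'/t_i$.

Let $p>2l+5$ divide $\Lambda$, and take $r,s$ from Lemma \ref{valuations}. For $2l\le j\le2l+5$ the coefficient $G_j$ is a polynomial in $a,b$ over $\Z_p$. It vanishes at $(a,b)=(r,s)$, because $G$ then becomes a polynomial of degree at most $2l-2$. So $v_p(G_j)\ge v_p(\Lambda)$. The primes $p\le2l+5$ contribute at most $\pi(2l+5)\log2\kappa=O(l)+o(l)\log\mu$ to $\log|\Lambda|$. From \eqref{size} and \eqref{Gsize} we obtain
$$
\tfrac12\log\mu\le(\tfrac25+o(1))\log\mu+O(\log A).
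$$
This proves the first statement. The second follows from it and \eqref{Asmall}.
\end{proof}

Finally we need a congruence of Lucas type. For an odd prime $p$ write
$$
a=pa_1+r,\qquad b=pb_1+s,\qquad a_1,b_1\in\Z+\tfrac12,\quad r,s\in\{0,\ldots,p-1\}.
$$
Put $l_1=\lfloor l/p\rfloor$, $l_1'=\lfloor l'/p\rfloor$ and
$$
\tau(p)=a_1+b_1+1-l_1-l_1' .
$$
Since $a+b=l+l'$, we have $\tau(p)\in\{0,1,2\}$. Let $X^*(p)$ be the coefficient of $w^{l_1}$ in $E_1(w)=(1+Bw)^{a_1}(1-Aw)^{b_1}$.

\begin{lemma}\label{lucas}
Let $p>\sqrt{2\kappa}$, $p\nmid ABD$ and $p\mid\Lambda$. Then $\tau(p)\ne0$. If $\tau(p)=1$, then $p\mid X^*(p)$. If $p>l$, then $r+s<l$.
\end{lemma}
\begin{proof}
We work modulo $p$. Then $E=E_0(w)E_1(w^p)$, where $E_0=(1+Bw)^r(1-Aw)^s$. By \eqref{ode} the rational function $T/E_0$ has zero derivative. Its poles have order less than $p$, so $T=E_0T_1(w^p)$ with a non-zero polynomial $T_1$. In particular $r+s<l$. More precisely, $p\deg T_1\le l-1-r-s=p(a_1+b_1)-l'-1$. Therefore
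$$
\deg T_1\le a_1+b_1-l_1'-1=l_1+\tau(p)-2,\qquad T_1\equiv E_1\bmod w^{l_1+1}.
$$
For $\tau(p)=1$ this gives $p\mid X^*(p)$. For $\tau(p)=0$ the polynomial $(1+Bw)(1-Aw)E_1(T_1/E_1)'$ has degree less than $l_1$ and is divisible by $w^{l_1}$, so it vanishes. Its top coefficient gives $\deg T_1\equiv a_1+b_1$. This is impossible, as $0\le\deg T_1<a_1+b_1<p$.
\end{proof}

\section{The case $n=1$: counting the primes}\label{count}

Let $\Sigma$ be the set of real $x>1$ for which there exist $a_1,b_1\in\Z+\frac12$ with
\begin{equation}\label{Sigma}
xa_1\le\alpha+1,\qquad xb_1\le\beta+1,\qquad x(a_1+b_1)>\mu+1 .
\end{equation}
Each value of $a_1+b_1$ gives one interval, so $\Sigma$ is a union of at most $\mu+2$ intervals in $(1,\mu+2]$. Let $\sigma$ be its measure, and put $\delta=\alpha-\beta>0$.

\begin{lemma}\label{measure}
\begin{enumerate}[\rm(i)]
\item If $\mu\le1$, then $\sigma\le1$.
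\item If $\delta\le1$, then $\sigma\le1-\frac\delta2+\frac12\log(1+\frac\mu2)$.
\item If $\delta>1$, then $\sigma\le\frac34+\frac12\log(1+\frac\mu2)$.
\item Let $\alpha=3\beta$. Then $\sigma\le0.673$ for $2\le\mu\le6$, and $\sigma\le0.892+\frac1{12}\log(1+\frac\mu4)$ for $\mu\ge6$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a solution of \eqref{Sigma} put $j=a_1+b_1$ and $Y=xj=\mu+1+t$, where $0<t\le1$. The numbers $\xi=xa_1-\alpha$ and $\eta=xb_1-\beta$ lie in $[t,1]$ and have sum $1+t$. Let $\mathcal N_t$ be the set of integers $j$, $1\le j<Y$, which occur for a given $t$. Then
$$
\sigma\le\int_0^1\sum_{j\in\mathcal N_t}\frac1j\,dt .
$$
Let $\mathcal O(Y)$ be the sum of $1/j$ over the odd positive $j<Y$. If there are $k\ge1$ terms, then $\mathcal O(Y)\le1+\frac12\log k$, and $k\le\lceil Y\rceil/2$. By concavity
\begin{equation}\label{odd}
\int_0^1\mathcal O(\mu+1+t)\,dt\le1+\tfrac12\log(1+\tfrac\mu2).
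\end{equation}

Let $\delta\le1$. From $x(a_1-b_1)=\delta+\xi-\eta$ and $|\xi-\eta|\le1-t$ we get two possibilities. Either $a_1=b_1$, $j$ is odd and $t\le1-\delta$, or $a_1=b_1+1$, $j$ is even and $t<\delta$. The sum of $1/j$ over the even $j<Y$ is at most $\mathcal O(Y)-\frac12$, and $\mathcal O$ is non-decreasing. So $\sigma\le\int_0^1\mathcal O\,dt-\delta/2$, which gives (i) and (ii).

Let $\delta>1$. Then $1\notin\mathcal N_t$. Put $I=[\frac{\alpha+t}Y,\frac{\alpha+1}Y]$. For $j\in\mathcal N_t$ the interval $jI$ meets $\Z+\frac12$. If $j,j',j+j'\in\mathcal N_t$, then $(j+j')I$ meets both $\Z$ and $\Z+\frac12$, so $(j+j')(1-t)\ge Y/2$. Hence $\mathcal N_t$ is sum-free for $t\ge\frac12$, and $\mathcal N_t\cap[1,Y/2)$ is always sum-free. The $k$-th element $j_k$ of a sum-free set is at least $2k-1$, since the numbers $j_i$ and $j_k-j_i$ with $i<k$ are distinct. So $\sum_{j\in\mathcal N_t}1/j\le\mathcal O(Y)-\frac12$ for $t\ge\frac12$. For $t<\frac12$ we have to add the sum over the even $j\in[Y/2,Y)$, which is at most $\frac12$. Now \eqref{odd} gives (iii).

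Let $\alpha=3\beta$ and $\mu\ge2$. We have $x(3b_1-a_1)=3\eta-\xi\in(-1,3)$ and $3b_1-a_1\equiv2-j\pmod4$. So one of the following holds, with congruences modulo 4:
$$
j\equiv2,\ \ t\le\tfrac13;\qquad j\equiv1,\ \ Y/3<j<Y;\qquad j\equiv0,\ \ 2Y/3<j<Y .
$$
In particular $j\ne1$. If $\mu\le6$, then $j\in\{2,4,5,6\}$ and $\sigma\le\frac13(\frac12+\frac16)+\frac14+\frac15<0.673$. In general the three classes contribute at most $\frac16+\frac1{12}\log(1+\frac\mu4)$, $\frac15+\frac14\log3$ and $\frac14$ respectively.
\end{proof}

\begin{proposition}\label{to31}
After passing to a subsequence, $(A,B)=(3,1)$ and $\mu<2$.
\end{proposition}
\begin{proof}
We estimate $\log|\Lambda|=\sum v_p(\Lambda)\log p$ using Lemma \ref{valuations} and Proposition \ref{conic}. The primes $p\le\sqrt{2\kappa}$ include the divisors of $ABD$. They contribute at most $o(l)$, and at most $-l\log2+o(l)$ if $4\nmid D$. For all larger primes $v_p(\Lambda)\le1$, so those up to $l$ contribute at most $l+o(l)$.

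Let $p>l$ divide $\Lambda$. By Lemma \ref{lucas}, $p(a_1+b_1)\ge M+l$. Hence $p/l\in\Sigma$, unless $p$ divides $(M+l)(M+l+1)$. By Hoheisel's theorem \cite{Hoheisel} there is $\vartheta<1$ such that $\sum_{X<p\le X+Y}\log p\sim Y$ as $X\to\infty$, uniformly in $Y\ge X^\vartheta$. The set $l\Sigma$ consists of at most $l^{o(1)}$ intervals in $[l,l^{1+o(1)}]$. So these primes contribute at most $(1+o(1))\sigma l+o(l)$.

Put $D_*=\operatorname{lcm}(4,D)$. Comparing with \eqref{size} we get
\begin{equation}\label{final}
K:=D_*^2\Big(1+\frac{2.7\,\alpha\beta}{\mu+1/2}\Big)\le\exp\big((2+o(1))(1+\sigma)\big).
\end{equation}
Here $K\ge A(\mu+2)$, while $\sigma\le1+\frac12\log(\mu+2)=O(\log A)$. Hence $A$ is bounded, and so is $\mu$. We may assume that $A$ and $B$ are fixed, and \eqref{final} becomes $K\le(1+o(1))e^{2+2\sigma}$.

Let $(A,B)\ne(3,1)$. Then $D_*\ge8$ and $D_*^2\alpha\beta\ge7\mu^2$. We apply Lemma \ref{measure}. If $\mu\le1$, then $K\ge64$ and $e^{2+2\sigma}<55$. If $\delta>1$, then
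$$
K\ge64+18.9(\mu-\tfrac12),\qquad e^{2+2\sigma}<16.6(\mu+2).
$$
If $\delta\le1\le\mu$, then $4\alpha\beta=\mu^2-\delta^2$ gives
$$
e^\delta K\ge64\Big(1+\frac{2.7\mu^2}{4\mu+2}\Big)\ge64(1+0.45\mu),\qquad e^\delta e^{2+2\sigma}<55(1+0.5\mu).
$$
Now let $(A,B)=(3,1)$, so that $K=16+8.1\mu^2/(\mu+\frac12)$. For $2\le\mu\le6$ we have $K>28.9$ and $e^{2+2\sigma}<28.4$. For $\mu\ge6$ we have $K>11.9+8.1\mu$ and $e^{2+2\sigma}<44(1+\mu/24)$. In every one of these cases $K>1.01\,e^{2+2\sigma}$, a contradiction.
\end{proof}

In the remaining case $y_0=\sin^2\frac\pi3$ is also a zero of Chebyshev polynomials, and we have to examine the primes below $l$ as well.

\begin{proposition}\label{last}
There are finitely many exceptional quadruples with $n=1$, $(A,B)=(3,1)$ and $\mu<2$.
\end{proposition}
\begin{proof}
Here $c=3\tc$ and $\ell:=l/\tc>2$. By Lemma \ref{asymp}, $\kappa=O(\tc^{\,2})$. Consider
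$$
\Omega=\frac{2^\kappa(2a)!!\,(2b)!!}{l!\,l'!}=\frac{4^\kappa\,\Gamma(a+1)\Gamma(b+1)}{\pi\,l!\,l'!}.
$$
The definition of $\tau$ makes sense for any odd modulus, and $v_p(\Omega)=\sum_{i\ge1}\tau(p^i)$ for odd $p$. Also $v_2(\Omega)>0$. So $\Omega$ is an integer, and $v_p(\Omega)=\tau(p)$ for $p>\sqrt{2\kappa}$. By \eqref{christoffel} and Stirling's formula,
\begin{equation}\label{up}
\log(\Omega/\Lambda^2)\le\log\frac{4^M\,\Gamma(3\tc)\Gamma(\tc)}{\Gamma(4\tc)}\le3\tc\log3+O(1).
\end{equation}
For a prime with $\tau(p)=1$ put $\epsilon_p=-1$ if $p\mid X^*(p)$, and $\epsilon_p=1$ otherwise. By Lemmas \ref{valuations} and \ref{lucas}, for any $p_0\ge\sqrt{2\kappa}$
\begin{equation}\label{down}
\log(\Omega/\Lambda^2)\ge\sum_{p>p_0,\ \tau(p)=1}\epsilon_p\log p-2\pi(p_0)\log2\kappa .
\end{equation}

Let $\tau(p)=1$ and $p>2\tc$. Put $m_1=a_1-l_1+\frac12$, $\tm_1=b_1-l_1+\frac12$ and $k=a_1+b_1+1$. Then $0\le\tm_1\le m_1\le2$, $\tm_1\le1$ and $m_1+\tm_1=l_1'-l_1+1\ge1$. The number $X^*(p)$ is a non-zero multiple of $\Psi_{l_1}(\pi/3)$, taken with the parameters $m_1,\tm_1$. If $m_1=2$, this function is proportional to $k\cos k\vf-\cot\vf\sin k\vf$ with $k\ge2$, so $X^*(p)\ne0$. If $m_1=1$, it is proportional to $\sin k\vf$, and
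\begin{equation}\label{cheb}
X^*(p)=\binom{k-1}{l_1}\frac{\sin(\pi k/3)}{\sin(\pi/3)} .
\end{equation}

Suppose first that $\ell\to\infty$. Take $p_0=C\tc$ with a large absolute constant $C$, so that the last term of \eqref{down} is $O(\tc)$. For $p>p_0$ the interval $(l,l']$ contains at most one multiple of $p/2$. It follows that $\tau(p)=1$ exactly when $p$ divides one of the numbers \eqref{list} with $l$ in place of $n$. In that case $m_1=1$, the number is $kp$, and $k<p$. By \eqref{cheb}, $\epsilon_p=-1$ exactly when the number is divisible by 3.

Split these $2m-1$ numbers into six progressions with difference 6. If a progression has $N$ terms, the logarithm of their product is $N\log l+O(\tc)$. By Mertens' estimate and $\log l=O(\log\tc)$, the primes $p\le p_0$ account for $N\log\tc+O(\tc)$ of it. One third of all the terms, up to $O(1)$, are divisible by 3. So the right-hand side of \eqref{down} is $2\tc\log\ell+O(\tc)$, which contradicts \eqref{up}.

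Suppose now that $\ell$ tends to a finite limit, also denoted by $\ell\ge2$. Take $p_0=\sqrt{2\kappa}$, so that the last term of \eqref{down} is $o(\tc)$. We evaluate the sum in \eqref{down}, divided by $\tc$, by the prime number theorem in the variable $x=p/\tc$. Note that $(l,b,a,l')/\tc\to(\ell,\ell+1,\ell+3,\ell+4)$.

The range $x\le2$ contributes at least $-2$. For $x>2$ the number $X^*(p)$ takes finitely many values, so for large $\tc$ we have $\epsilon_p=-1$ only if $m_1=1$ and $3\mid k$. In the limit, the conditions $\tau(p)=1$, $m_1=1$ with a given $k$ define the interval
$$
I_k=\{x:\ |\tfrac12kx-\ell-2|<\min(\rho,\tfrac12x-\rho')\},
$$
where $(\rho,\rho')=(2,1)$ for even $k$ and $(\rho,\rho')=(1,2)$ for odd $k$. In the variable $\xi=\frac12kx-\ell-2$ it is given by $|\xi|<\min(\rho,(\xi+\ell+2)/k-\rho')$. Hence $|I_k|\le|I_{k-2}|$ and $|I_3|\le\frac43$. So the negative contributions of $I_6,I_9,\ldots$ are compensated by those of $I_4,I_7,\ldots$.

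Finally, $\tau(p)=1$ and $l_1=0$ on the two disjoint intervals
$$
(2\ell+2,\,2\ell+6),\qquad(\max(\ell,\tfrac23\ell+2),\,\ell+4).
$$
They do not meet any $I_k$ with $k\ge3$, and their total length is at least $4+\frac83$. Altogether
$$
\liminf\frac1{\tc}\log(\Omega/\Lambda^2)\ge4+\frac83-\frac43-2=\frac{10}3>3\log3=3.29\ldots,
$$
which again contradicts \eqref{up}.
\end{proof}

Propositions \ref{to31} and \ref{last} show that there are finitely many exceptional quadruples with $n=1$. Together with Theorem \ref{thm-nbig} this proves Theorem \ref{finite}, and hence Theorem \ref{main}.

\section{Concluding remarks}

By Theorem \ref{reduction}, what remains of the conjecture of \cite{FJ} and of the question of \cite{Muller} is to show that the finite set of exceptional quadruples is empty. We know no exceptional quadruple, and we have not extracted a numerical bound from the proof.

Some arithmetic input seems unavoidable, since the divisibility does occur for non-integer $m,\tm$. For instance, the three-term recurrence shows that $F_1$ divides $F_4$ along the curve
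$$
(m-\tm)^2(M+31)=(M+1)^2(M+7).
$$
Its point $(m,\tm)=(1,0)$ is one of the Chebyshev cases left out of Definition \ref{exc}. The case $m=\tm$ is left out because $F_1$ then divides $F_l$ for every odd $l$. In both situations the resulting configurations are standard, with a larger dihedral symmetry.

\end{document}
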